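\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\newcommand{\rem}[1]{\smallskip\noindent{\bf Remark #1.}\quad}

\begin{document}

\title[The resonance gap and resonance trapping]{The resonance gap and resonance trapping in non-Hermitian deformations of Wigner matrices of growing rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

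\begin{abstract}
The eigenvalues of $J=H+i\gamma\Pi$, where $H$ is an $N\times N$ Wigner matrix and $\Pi$ is a coordinate projection of rank $M$, model the resonances of a chaotic system with $M$ open channels. It was predicted in the 1990s that for large $M$ they form a sharply bounded cloud, which keeps a gap from the real axis and breaks in two at a critical coupling. We prove this for real and complex Wigner matrices and all ranks $N^{\epsilon}\le M\le N/2$, including the semiclassical range $M\ll N$. We confine the spectrum with the optimal relative precision $M^{-1/2+o(1)}$ and find the density on the cloud's own scales. It follows that the gap is given by Weisskopf's formula when $M\ll N$, and that exactly $M$ broad resonances detach at $\gamma_c=[(M/N)^{1/3}+(1-M/N)^{1/3}]^{3/2}$. Finally, for the GUE we obtain the law of the gap for $1\le M\le N^{1/3}$. The gap opens when $M$ is of order $\log N$, and its fluctuations pass from Weibull to Gumbel.
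\end{abstract}

\maketitle

\section{Introduction}

In random matrix theory, a chaotic quantum system that can decay into $M$ channels is described by a Hermitian matrix with an anti-Hermitian deformation of rank $M$. Up to complex conjugation, the eigenvalues of the deformed matrix are the resonances, and their imaginary parts are half the decay rates; see \cite{FS,MRW,FSa}. Rigorous work has concentrated on fixed $M$. In the semiclassical limit, however, $M$ tends to infinity while staying much smaller than the dimension $N$, and two of the best known predictions of the model concern large $M$. One is the \emph{resonance gap}: no state decays more slowly than a definite rate, given by Weisskopf's formula. The other is \emph{resonance trapping}: above a critical coupling the spectrum breaks into $M$ short-lived and $N-M$ long-lived states.

In this paper we prove both predictions for Wigner matrices, with any number of channels that grows at least like a power of $N$. The matrices are
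\begin{equation}\label{model}
J=H+i\gamma\Pi,\qquad \Pi=\diag(\underbrace{1,\dots,1}_{M},0,\dots,0),\qquad \mu=\frac MN .
\end{equation}
Here $H=H^*$ has independent centred entries $h_{jk}$, $j\le k$, with $\E|\sqrt N h_{jk}|^n\le C_n$ for all $n$. The off-diagonal entries have variance $1/N$, and either all are real or all satisfy $\E h_{jk}^2=0$. The diagonal entries have variance $\sigma_0^2/N$ for a fixed $\sigma_0>0$. No density is assumed. We write $z_j=X_j+iY_j$ for the eigenvalues of $J$. They satisfy $|X_j|\le\|H\|$ and $0\le Y_j\le\gamma$.

For fixed rank and $\gamma>1$, outliers appear near $i(\gamma-\gamma^{-1})$ \cite{OW,Ro}. For $M=1$, Dubach and Erd\H os \cite{DE} proved that the outlier is separated once $\gamma>1+N^{-1/3+\epsilon}$. Fyodorov, Khoruzhenko and Poplavskyi \cite{FKP} showed that this scale is the right one for the Gaussian Unitary Ensemble (GUE). With $\gamma=1+\alpha N^{-1/3}$ and $z=(q+im)N^{-1/3}$, they found that the mean density of the extreme eigenvalues is an explicit rational function times
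\begin{equation}\label{FKPexp}
e^{-\cR_\alpha(q,m)},\qquad \cR_\alpha(q,m)=m\Big[\frac{q^2}4+\Big(\alpha-\frac m2\Big)^2\Big].
\end{equation}

At the other extreme, for Gaussian $H$ and fixed $\mu>0$, the cloud of resonances, its gap and its splitting were derived by the replica and supersymmetry methods by Haake et al.\ \cite{HILSS} and Lehmann et al.\ \cite{LSSS}. The corresponding Brown measure is a special case of the one computed rigorously by Hall and Ho \cite{HH}. General results on the location of spectra \cite{AEKN} and on convergence to Brown measures in Gaussian models \cite{CKMYZ} work on the macroscopic scale. On that scale the problem degenerates as $\mu\to0$. The gap has size $\mu$, the splitting takes place at height $\mu^{1/3}$, and the broad resonances are a vanishing fraction of the spectrum. We know of no earlier rigorous description of the cloud for $1\ll M\ll N$.

Our results are governed by a single function,
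\begin{equation}\label{R}
\cR(z)=\frac{X^2+(A+B-\gamma)^2}{4AB},\qquad A=\frac{1-\mu}{\gamma-Y},\quad B=\frac{\mu}{Y},\qquad z=X+iY,
\end{equation}
with $\cR=+\infty$ unless $0<Y<\gamma$. We prove that \emph{every} eigenvalue satisfies $\cR(z_j)\le1+M^{-1/2+o(1)}$. We also prove that the eigenvalues fill the cloud $\cD=\{\cR\le1\}$ with density $N\rho$, where
\begin{equation}\label{rho}
\rho(z)=\frac1{4\pi}\Big[\frac{\mu}{Y^2}+\frac{1-\mu}{(\gamma-Y)^2}-1\Big]\mathbf 1_{\cD}(z).
\end{equation}
For fixed $\mu$ these formulas are those of the works just cited. What is new is that they hold for Wigner matrices uniformly down to $\mu=N^{-1+\epsilon}$, with optimal precision at the edge. The two extremes also turn out to be linked: near the critical coupling, $\cR$ reduces to the one-channel exponent in \eqref{FKPexp}.

The paper is arranged as follows. Section \ref{S2} explains the method heuristically. Section \ref{S3} states and discusses the results. Section \ref{S4} collects the identities on which the proofs rest, and Sections \ref{S5}--\ref{S7} contain the proofs. Two auxiliary lemmas are proved in the appendices.

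\section{Opening the channels one at a time: a heuristic outlook}\label{S2}

Delete the $M$ rows and columns of $J$ that carry the deformation. What remains is a Hermitian matrix $D$, whose resolvent is well understood. Now put the rows and columns back one by one. Each step changes the resolvent by a matrix of rank one. On average this change is undone if the spectral parameter is moved at the same time by $g/N$, for a suitable constant $g=(\omega-i\gamma)^{-1}$. Starting from $\omega+(1-\mu)/\omega$, after $M$ steps one arrives at
\[
z=\omega+\frac{1-\mu}{\omega}+\frac{\mu}{\omega-i\gamma}.
\]

Let $W$ be the resolvent multiplied by $g/N$. Although $W$ is unchanged on average, it becomes noisier. The quantity $S=\Tr WW^*+|g|^2/N$ grows by about $S^2$ in each step, so $v=1/S$ drops by one per channel. Initially $v=N|g|^{-2}(1-(1-\mu)|\omega|^{-2})$. The resolvent therefore survives all $M$ steps precisely when
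\[
\frac{1-\mu}{|\omega|^2}+\frac{\mu}{|\omega-i\gamma|^2}<1,
\]
and these $\omega$ parametrise the exterior of $\cD$. This countdown can be trusted as long as many singular values contribute to $S$, that is, while $\Tr(WW^*)^2\ll S^2$. We shall find $\Tr(WW^*)^2\approx M/v^4$, so it can be trusted down to $v\approx\sqrt M$. This is the origin of the precision $M^{-1/2}$.

\rem{1} Moving a spectral parameter to compensate rank-one updates is the idea of the barrier method of Batson, Spielman and Srivastava \cite{BSS}. It is also a discrete form of the method of characteristics, see \cite{vSW,HH}. The equations for traces of products of resolvents in Section \ref{S5} resemble the loop hierarchy of \cite{YY}. Inside the cloud we use Girko's Hermitisation in quaternionic form, as in \cite{JN}.

\section{Main results and discussion}\label{S3}

Fix a small $\epsilon>0$. Except in Theorem \ref{T3} we assume
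\begin{equation}\label{range}
N^\epsilon\le M\le N/2,\qquad \epsilon\le\gamma\le1/\epsilon ,
\end{equation}
and both $M$ and $\gamma$ may depend on $N$. The map $J\mapsto i\gamma-J$ exchanges the ranks $M$ and $N-M$, so the bound $M\le N/2$ is only a convention. An event holds \emph{with high probability} if its probability exceeds $1-N^{-K}$ for every $K$ and all large $N$. Constants $c,C$ may depend on $\epsilon$, $\sigma_0$ and the moment bounds.

Our main result confines the whole spectrum.

\begin{theorem}\label{T1}
Let $\tau>0$. With high probability, simultaneously for all $\gamma\in[\epsilon,1/\epsilon]$,
\[
\max_{1\le j\le N}\cR(z_j)\le1+M^{-1/2+\tau}.
\]
\end{theorem}

The exponent $1/2$ cannot be improved, as Theorem \ref{T3} will show. The next theorem says that the cloud is filled. Its error term is small on any disc in which $\rho$ is roughly constant and which is expected to contain at least of order $M$ eigenvalues.

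\begin{theorem}\label{T2}
There is $c>0$ with the following property. Let $f\in C^2(\mathbb C)$ be supported in a disc of centre $z_0$ and radius $\ell$, where $|z_0|+\ell\le1/\epsilon$, and let $|\nabla^2f|\le\ell^{-2}$. All of these may depend on $N$. Then for large $N$, with probability at least $1-M^{-c}$,
\[
\Big|\sum_jf(z_j)-N\int f\rho\,dXdY\Big|\le M^{-c}\Big(M+N\ell^2\sup_{|z-z_0|\le2\ell}\rho(z)\Big).
\]
\end{theorem}

The shape of $\cD$ can be read from the identity
\begin{equation}\label{factor}
4AB(1-\cR)=\big[(\sqrt A+\sqrt B)^2-\gamma\big]\big[\gamma-(\sqrt A-\sqrt B)^2\big]-X^2 .
\end{equation}
The function $\sqrt B-\sqrt A$ decreases in $Y$. Hence the lowest point of $\cD$ is $iY_-$, where $Y_-$ solves $\sqrt B-\sqrt A=\sqrt\gamma$. The function $\sqrt A+\sqrt B$ is convex, with minimum $\gamma_c/\sqrt\gamma$ at $Y_c$, where
\[
\gamma_c=\big[\mu^{1/3}+(1-\mu)^{1/3}\big]^{3/2},\qquad Y_c=\frac{\gamma\mu^{1/3}}{\mu^{1/3}+(1-\mu)^{1/3}} .
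\]
So $\cD$ is connected for $\gamma\le\gamma_c$ and has two components for $\gamma>\gamma_c$.

\begin{corollary}[Resonance gap]\label{C1}
Let $Y_{\min}=\min_jY_j$. For every $\tau>0$ we have $Y_{\min}\ge(1-M^{-1/2+\tau})Y_-$ with high probability. Moreover, $Y_{\min}/Y_-\to1$ in probability.
\end{corollary}

\rem{2} As $\mu\to0$ we have $Y_-=(1+O(\mu))Y_0$, where
\[
Y_0=\frac{\mu\gamma}{(1+\gamma)^2}.
\]
The level spacing at the centre of the spectrum is $\pi/N$, and the transmission coefficient of a channel is $\mathsf T=4\gamma/(1+\gamma)^2$. Thus $2Y_0=(\pi/N)M\mathsf T/(2\pi)$, which is Weisskopf's width.

\begin{corollary}[Resonance trapping]\label{C2}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\tau>0$ and $\gamma\ge\gamma_c+\mu^{1/3}M^{-1/2+\tau}$. With high probability the strip $|Y/Y_c-1|\le M^{-1/4}$ contains no eigenvalue, and exactly $M$ eigenvalues lie above it.
\item[(ii)] Let $\mu\to0$ and $\gamma=1+\alpha\mu^{1/3}$ with $\alpha$ fixed. Then $M^{-1}\sum_j\delta_{z_j/\mu^{1/3}}$ converges vaguely on the open upper half-plane, in probability, to the measure
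\[
\frac1{4\pi}\Big[\frac1{m^2}+2(m-\alpha)\Big]\mathbf 1\{\cR_\alpha(q,m)\le1\}\,dq\,dm .
\]
Its support is the whole set $\{\cR_\alpha\le1\}$, which is connected if and only if $\alpha\le3/2$.
\end{enumerate}
\end{corollary}

\rem{3} Since $\gamma_c=1+\frac32\mu^{1/3}+O(\mu^{2/3})$, part (ii) shows that the threshold in part (i) is sharp on the scale $\mu^{1/3}$. Putting $M=1$ formally in (i) gives back the scale $N^{-1/3}$ of \cite{DE,FKP}. The many-channel cloud is a sublevel set of the one-channel exponent \eqref{FKPexp}. It breaks when the local maximum of $\cR_\alpha(0,\cdot)$, at $m=2\alpha/3$, rises above $1$. This is the height that \cite{FKP} identifies as the boundary between the outlier and the other eigenvalues.

\medskip

Our last result follows the gap down to a single channel. Let $\nu(\lambda)=\sqrt{4-\lambda^2}/(2\pi)$, let $\mathsf P_M(x)=\int_0^xt^{M-1}e^{-t}dt/(M-1)!$, and put
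\[
\mathcal N(y)=N\int_{-2}^2\mathsf P_M\big(Ny(\gamma+\gamma^{-1}-\lambda)\big)\,\nu(\lambda)\,d\lambda .
\]

\begin{theorem}\label{T3}
Let $H$ be a GUE matrix, with density proportional to $e^{-N\Tr H^2/2}$. Let $\gamma>0$ be fixed and $1\le M\le N^{1/3}$. Then
\begin{equation}\label{law}
\sup_{y>0}\big|\Pr\{Y_{\min}>y\}-e^{-\mathcal N(y)}\big|\to0 .
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] For fixed $M$, the variable $N^{1+1/M}Y_{\min}$ has a limiting Weibull law of shape $M$.
\item[(ii)] If $M/\log N\to b\in[0,\infty]$, then $Y_{\min}/Y_0\to x_b$ in probability. Here $x_0=0$, $x_\infty=1$, and otherwise $x_b\in(0,1)$ solves $x-1-\log x=1/b$.
\item[(iii)] If $M\ge(\log N)^4$, define $t_N$ by $t_N^{5/2}e^{t_N^2/2}=(1+\gamma)^3N/(2\sqrt2\,\pi\gamma^{3/2}M^{3/4})$. Then $t_N[\sqrt M(1-Y_{\min}/Y_0)-t_N]$ converges in law to the standard Gumbel distribution.
\end{enumerate}
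\end{theorem}

\rem{4} By (ii), the Weisskopf gap requires $M\gg\log N$. By (iii), the narrowest resonance lies below the cloud by a relative amount of order $\sqrt{(\log N)/M}$, which proves the optimality of the exponent in Theorem \ref{T1}. We do not prove that Theorem \ref{T3} extends beyond the GUE, or that the window in Corollary \ref{C2}(i) is the narrowest possible. The exponent $c$ in Theorem \ref{T2} is not optimal.

\section{The cloud and the resolvent at finite matrix dimensions}\label{S4}

\subsection{The logarithmic potential}
We regard quaternions as $2\times2$ matrices, with $\bi=\diag(i,-i)$ and $\bj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The modulus is the operator norm and the real part is half the trace. For $\bw=\omega_1+\omega_2\bi+s\bj$ put
\[
\bg=(\bw-\gamma\bi)^{-1},\qquad p=\frac{1-\mu}{|\bw|^2},\qquad p'=\mu|\bg|^2,\qquad \vartheta=1-p-p',\qquad r=\frac{p'}M=\frac{|\bg|^2}N .
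\]
Let $\bz=\Phi(\bw)=\bw+(1-\mu)\bw^{-1}+\mu\bg$. Then $\bz=X+Y\bi+t\bj$, with
\begin{equation}\label{coord}
X=(2-\vartheta)\omega_1,\qquad Y=\gamma p'+\vartheta\omega_2,\qquad \gamma-Y=\gamma p+\vartheta(\gamma-\omega_2),\qquad t=\vartheta s .
\end{equation}
When $s=0$ we use the complex numbers $\omega=\omega_1+i\omega_2$, $g$ and $z$ instead. We shall need the elementary identity
\begin{equation}\label{heron}
4(\omega_1^2+s^2)+\gamma^{-2}\big(|\bw|^2+|\bg|^{-2}-\gamma^2\big)^2=4\gamma^{-2}|\bw|^2|\bg|^{-2}.
\end{equation}
Also, for $s=0$, $\vartheta\ge0$, $|\omega|\le C$ and $0\le a\le M$,
\begin{equation}\label{der}
\re\Big(1-\frac{1-\mu}{\omega^2}-\frac aNg^2\Big)=\vartheta+(M-a)r+\frac{2p\,\omega_2^2}{|\omega|^2}+\frac{2ar(\omega_2-\gamma)^2}{|\omega-i\gamma|^2}\ge cMr ,
\end{equation}
because one of $|\omega_2|$ and $|\omega_2-\gamma|$ is at least $\gamma/2$.

\begin{lemma}\label{pot}
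The map $\Phi$ is a homeomorphism of $\{s\ge0,\vartheta\ge0\}$ onto $\{t\ge0\}$, and $|\bz-\bw|\le1$ there. On the plane $t=0$, the points of $\cD$ correspond to $\vartheta=0$, and the other points to $s=0$, $\vartheta>0$. The function
\[
L(\bz)=(1-\mu)\log|\bw|^2-\mu\log|\bg|^2+\re(\bw-\bz)^2
\]
satisfies $\partial_tL=2(s-t)$. Its restriction $U$ to $t=0$ satisfies $\nabla^2U=4\pi\rho$ in the sense of distributions.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\bz-\bw|^2\le1-\vartheta$, so $\Phi$ is proper. With the resolvent identity it also gives
\[
|\Phi(\bw)-\Phi(\widetilde\bw)|\ge\Big(1-\sqrt{(1-\vartheta)(1-\widetilde\vartheta)}\Big)|\bw-\widetilde\bw| .
\]
If $\vartheta=0$, then \eqref{coord} and \eqref{heron} yield $|\bw|^2=\gamma A$, $|\bg|^{-2}=\gamma B$ and
\begin{equation}\label{inside}
\omega_1=X/2,\qquad \omega_2=(A-B+\gamma)/2,\qquad s^2=AB(1-\cR).
\end{equation}
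Conversely, for $z\in\cD$ these formulas define a preimage with $\vartheta=0$. So $\Phi$ is injective, and it is a local diffeomorphism where $\vartheta>0$. The image of $\{s>0,\vartheta>0\}$ is open and closed in $\{t>0\}$, hence equal to it. Properness then proves the first two assertions.

The expression for $L$ is stationary in $\bw$ when $\bz=\Phi(\bw)$. Therefore
\[
(\partial_X,\partial_Y,\partial_t)L=2(X-\omega_1,\ \omega_2-Y,\ s-t),
\]
and this gradient is continuous up to $t=0$. Outside $\cD$ the function $\omega(z)$ is holomorphic, so $U$ is harmonic. Inside $\cD$, \eqref{inside} gives $\nabla^2U=2\partial_Y\omega_2-1=4\pi\rho$. The boundary of $\cD$ carries no mass. Indeed, it lies on an algebraic curve, $\nabla U$ is continuous across it, and the second derivatives are bounded on either side by \eqref{der} and \eqref{inside}.
\end{proof}

\subsection{Probabilistic input}
We write $F\prec G$, or $F=O_\prec(G)$, if $|F|\le N^{\tau'}G$ with high probability for every $\tau'>0$, uniformly in all parameters. Schatten norms are denoted by $\|\cdot\|_k$. We use two standard facts about Wigner matrices and their rows \cite{EYY,EKYY}.

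First, let $\xi$ have independent centred entries of variance one, with all moments bounded. Then for deterministic $\mathcal B$ and every $n$,
\begin{equation}\label{quad}
\E|\xi^*\mathcal B\xi-\Tr\mathcal B|^n\le C_n\|\mathcal B\|_2^n .
\end{equation}
Second, the eigenvalues of a Wigner matrix are rigid. Their counting function differs from $N\int_{-2}^E\nu$ by $O_\prec(1)$ uniformly in $E$, and $\|H\|\le2+O_\prec(N^{-2/3})$.

Apply rigidity to the lower right block $D$ of $H$, of size $N-M$. Let $\sigma$ be the semicircle measure of total mass $1-\mu$ on $I_0=[-2\sqrt{1-\mu},2\sqrt{1-\mu}]$. Let $I$ be the $M^\tau N^{-2/3}$-neighbourhood of $I_0$, for a small fixed $\tau>0$. With high probability the spectrum of $D$ lies in $I$, and integration by parts gives
\begin{equation}\label{rig}
\Tr f(D)-N\int f\,d\sigma\prec\int_I|f'| .
\end{equation}
For $\zeta=\omega+(1-\mu)/\omega$ with $p<1$, the relevant integrals are
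\begin{equation}\label{ints}
\begin{aligned}
\int\frac{d\sigma(x)}{x-\zeta}&=-\frac{1-\mu}\omega, &\int\log|x-\zeta|^2d\sigma(x)&=(1-\mu)\log|\omega|^2+\re\frac{(1-\mu)^2}{\omega^2},\\
1+\int\frac{d\sigma(x)}{|x-\zeta|^2}&=\frac1{1-p}, &1+\int\frac{d\sigma(x)}{(x-\zeta)^2}&=\frac1{1-(1-\mu)\omega^{-2}} .
\end{aligned}
\end{equation}

\subsection{Adding one channel}\label{step}
Let $J_a$ be the principal submatrix of $J$ formed by $D$ and the first $a$ channels, so that $J_0=D$ and $J_M=J$. Write
\[
J_{a+1}=\begin{pmatrix}J_a&\xi/\sqrt N\\ \xi^*/\sqrt N&h+i\gamma\end{pmatrix},
\]
where $(\xi,h)$ is independent of $J_a$. For a fixed $\omega$, and with $z_a$ now denoting a spectral parameter, define
\[
z_a=\zeta+\frac aNg,\qquad W_a=\frac gN(J_a-z_a)^{-1},\qquad \Delta_a=\Tr W_a+g(z_a-\omega).
\]
If $\|W_a\|<1$, then $W':=\frac gN(J_a-z_{a+1})^{-1}=W_a(1-W_a)^{-1}$. The Schur complement of $J_a-z_{a+1}$ in $J_{a+1}-z_{a+1}$ is $\Sigma=-g^{-1}(1+\kappa)$, where
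\begin{equation}\label{kappa}
\kappa=\Delta_a+\xi^*W'\xi-\Tr W_a-hg+g^2/N .
\end{equation}
If $|\kappa|<1$, block inversion gives
\begin{equation}\label{update}
W_{a+1}=W'\oplus0-x(1+\kappa)^{-1}y^*,\qquad x=\begin{pmatrix}W'\xi\\-g/\sqrt N\end{pmatrix},\quad y^*=\big(\xi^*W',\,-g/\sqrt N\big).
\end{equation}
Consequently
\begin{align}
\Delta_{a+1}-\Delta_a&=\Tr W_aW'+g^2/N-\Tr\big[x(1+\kappa)^{-1}y^*\big],\label{dDelta}\\
\det(J_{a+1}-z_{a+1})&=\det(J_a-z_a)\,\det(1-W_a)\,\det\Sigma .\label{ddet}
\end{align}

The factors are ordered so that these formulas remain true for quaternions. In that case $J_a$ is replaced by $\diag(J_a,J_a^*)$ and $\xi$ by $\diag(\xi,\xi)$. The letters $\omega,g,z_a$ become $\bw,\bg,\bz_a$. Traces are taken block by block, so that $\Delta_a$, $\kappa$ and $\Sigma$ are $2\times2$ matrices.

\section{Proof of Theorem \ref{T1}}\label{S5}

We may take $\tau$ small. Put $\delta=M^{-1/2+\tau}$, and fix $\gamma$ and $z$ with $|X|\le3$, $0\le Y\le\gamma$ and $\cR(z)\ge1+\delta$. We shall prove that, with high probability,
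\begin{equation}\label{goal}
\|(J-z)^{-1}\|\le CN .
\end{equation}
A union bound over an $N^{-2}$-net of such pairs $(z,\gamma)$ then proves the theorem.

\subsection{The starting point}
By Lemma \ref{pot}, $z=\Phi(\omega)$ with $\vartheta>0$ and $|\omega|\le C$. Hence $p\asymp1$ and $|g|\ge c$. Put
\[
u=\vartheta/r,\qquad v_a=\min(u,M)+M-a,\qquad \psi=\frac{|g|}{N\dist(\zeta,I)} .
\]
Note that $1-p=r(M+u)$.

\begin{lemma}\label{start}
We have $v_M\ge c\delta M$ and $\psi\le Cv_M/(\delta M^2)$.
\end{lemma}

\begin{proof}
Suppose that $\vartheta\le\delta'$ and $\vartheta|\omega_2|\le\delta'p'$ for a small $\delta'$. By \eqref{coord},
\[
X=2\omega_1+O(\delta'/|g|),\qquad \gamma A=|\omega|^2\big(1+O(\delta'/|g|)\big),\qquad \gamma B=|g|^{-2}(1+O(\delta')).
\]
Then \eqref{heron} gives $\cR=1+O(\delta')$. For $\delta'=c\delta$ this contradicts our assumption. So one of the following holds:
\[
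\text{(a)}\ \ u|\omega_2|\ge c\delta M;\qquad\qquad \text{(b)}\ \ \vartheta\ge c\delta\ \text{ and }\ |\omega_2|\le\gamma/2 .
\]
In both cases $u\ge c\delta M$. Since $u/(M+u)\le v_M/M$, it remains to show that $\psi\le Cu/(\delta M(M+u))$.

In case (a) this follows from $|\im\zeta|=|\omega_2|r(M+u)$.

In case (b) we have $|g|\asymp1$ and $1-p\ge c(\delta+\mu)\ge cM^{2\tau/3}N^{-1/3}$. The point $\zeta$ lies on an ellipse whose foci are the ends of $I_0$, at distance at least $c(1-p)^2$ from $I_0$, and therefore also from $I$. Thus $\psi\le C/((M+u)(1-p))$. It remains to note that $u(1-p)\ge M\vartheta\ge c\delta M$.
\end{proof}

Set $\eta=M^{-\tau/4}$ and $\eta_a=\eta\sqrt{v_M/v_a}\le\eta$. Since $v_a\le2M$, the lemma implies
\begin{equation}\label{small}
v_a^{-1/2}\le C\eta^2\eta_a^2,\qquad \psi\le C\eta^4v_MM^{-3/2}.
\end{equation}

\subsection{The quantities to be followed}
For a word $\mathsf w=(\mathsf w_1,\dots,\mathsf w_k)$ in the letters $1$ and $*$, write $W^{\mathsf w}=W^{\mathsf w_1}\cdots W^{\mathsf w_k}$. Define the \emph{loop} $\Tr W^{\mathsf w}+\iota_{\mathsf w}$ and the \emph{form} $\xi^*(W')^{\mathsf w}\xi+\iota_{\mathsf w}$. Here $\iota_{\mathsf w}=g^{\mathsf w_1}g^{\mathsf w_2}/N$ if $k=2$, and $\iota_{\mathsf w}=0$ otherwise. Besides $\Delta_a$ we follow four loops of $W=W_a$:
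\[
S_a=\Tr WW^*+r,\qquad K_a=\Tr W^2+g^2/N,\qquad V_a=\Tr W^2W^*,\qquad T_a=\Tr(WW^*)^2 .
\]
Define $K_a^\circ$ by $1/K_a^\circ=Ng^{-2}(1-(1-\mu)\omega^{-2})-a$. By \eqref{der}, $|K^\circ_a|\le C/M$. Introduce the error scales
\[
\Xi_1=v_a^{-1/2},\qquad \Xi_2=\eta_a^2v_a^{-1},\qquad \Xi_3=\eta\,\eta_a^2v_a^{-3/2},\qquad \Xi_4=\eta\,\eta_a^4v_a^{-2}.
\]
As functions of $a$, they are constant multiples of $v_a^{-1/2}$, $v_a^{-2}$, $v_a^{-5/2}$ and $v_a^{-4}$.

By \eqref{rig} and \eqref{ints}, at $a=0$ we have
\[
\|W_0\|\le\psi,\qquad \Delta_0\prec\psi,\qquad S_0-\frac1{M+u}\prec\psi^2,\qquad K_0-K^\circ_0\prec\psi^2 .
\]
Also $|V_0|\le\psi S_0$ and $T_0\le\psi^2S_0$. In view of \eqref{small}, the following bounds hold at $a=0$:
\begin{equation}\label{claim}
\Delta_a\prec\Xi_1,\quad (S_a-1/v_a)_+\prec\Xi_2,\quad K_a-K_a^\circ\prec\Xi_2,\quad V_a\prec\Xi_3,\quad T_a\prec\Xi_4 .
\end{equation}

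Let $a_*$ be the first $a$ at which $J_a-z_a$ is singular or one of the inequalities
\begin{equation}\label{stop}
|\Delta_a|\le v_a^{-1/4},\qquad S_a\le\frac{1+\eta}{v_a},\qquad |K_a-K_a^\circ|\le\frac\eta{v_a},\qquad T_a\le\frac{\eta_a^4}{v_a^2}
\end{equation}
fails. We shall prove \eqref{claim} for all $a\le\min(a_*,M)$, including the invertibility of $J_a-z_a$. These bounds improve on \eqref{stop} by a power of $N$, so $a_*>M$ with high probability. Then \eqref{goal} follows from $\|W_M\|\le1$.

Let $a<a_*$ and write $v=v_a$. Put $\ell_2=1$, $\ell_3=\eta_a^2$ and $\ell_j=\eta_a^j$ for $j\ge4$. By \eqref{stop} and H\"older's inequality, $\|W\|_j^j\le C\ell_jv^{-j/2}$, and the same holds for $W'$. So a loop of length $j\ge2$ is $O(\ell_jv^{-j/2})$. A product of $j\ge2$ factors has Hilbert--Schmidt norm $O(\eta_a^jv^{-j/2})$. By \eqref{quad}, a form of length $j$ therefore differs from its conditional mean by $O_\prec(\eta_a^jv^{-j/2})$. Finally, $r\le S_a$, so \eqref{kappa} gives
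\begin{equation}\label{kap2}
\kappa=\Delta_a+O_\prec(v^{-1/2}).
\end{equation}
In particular $|\kappa|<1/2$, and $J_{a+1}-z_{a+1}$ is invertible, with high probability.

We shall use one Gronwall argument five times. Call $\mathcal X_a$ a \emph{noise of size} $\Xi$ if $\mathcal X_a=\xi^*\mathcal B\xi-\Tr\mathcal B$, where $\mathcal B$ is a function of $J_a$ with $\|\mathcal B\|_2\le C\,\Xi(a)v_a^{-1/2}$ for $a<a_*$.

\begin{lemma}\label{gron}
Let $\Xi(a)$ be proportional to $v_a^{-\beta}$, where $\beta>0$, and let $\mathcal X_a$ be a noise of size $\Xi$. Suppose that $\chi_0\prec\Xi(0)$ and that, for $a<a_*$, with high probability,
\[
\chi_{a+1}=(1+c_a)\chi_a+\mathcal X_a+O_\prec(\Xi(a)/v_a),\qquad |c_a|\le\frac{\beta+C\eta}{v_a}+\frac CM .
\]
Then $\chi_a\prec\Xi(a)$ for $a\le a_*$. For real $\chi_a$ and $c_a\ge0$, the same holds with upper bounds in both the hypotheses and the conclusion.
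\end{lemma}

\begin{proof}
By \eqref{quad} and Burkholder's inequality, the stopped martingale $\mathcal M_a=\sum_{b<\min(a,a_*)}\mathcal X_b$ is $O_\prec(\Xi(a))$. Hence $\chi_a-\mathcal M_a$ satisfies the same recursion without the noise. Since $\eta\log M\to0$, we have $\prod_{b\le j<a}(1+|c_j|)\le C(v_b/v_a)^\beta$. Summing the errors costs a factor $\log M$.
\end{proof}

\subsection{Propagation of the bounds}
Let $Q=\xi^*W'^2\xi+g^2/N$. Equation \eqref{dDelta} reads
\[
\Delta_{a+1}-\Delta_a=\frac{\kappa Q}{1+\kappa}-\big(\xi^*W'^2\xi-\Tr W'^2\big)+O(\|W\|_3^3).
\]
Here $Q=K_a+O_\prec(\eta_a^2/v)$, so $|Q|\le C/M+C\eta/v$ with high probability. The middle term is a noise of size $\Xi_1$. By \eqref{kap2} and Lemma \ref{gron}, $\Delta_a\prec\Xi_1$. From now on we may therefore use $\kappa\prec v^{-1/2}$.

Next take a word $\mathsf w$ of length $k\in\{2,3,4\}$ and insert \eqref{update} into $\Tr W_{a+1}^{\mathsf w}$. Consider a term in which the rank-one matrix is chosen at $l\ge1$ of the $k$ positions. It equals $(-1)^l(1+O(|\kappa|))$ times a product of $l$ forms. There is one form for each cyclic arc between consecutive chosen positions, with both ends included, so the lengths add up to $k+l$. We go through the terms, measuring errors in units of $v^{-1-k/2}$.

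\smallskip
$l=0$. Since $W=W'(1+W')^{-1}$, this term is $\Tr W^{\mathsf w}+\sum_i\Tr(W')^{\mathsf w(i)}$, with error $\ell_{k+2}$. Here $\mathsf w(i)$ is $\mathsf w$ with its $i$th letter doubled.

\smallskip
$l=1$. Dropping $\kappa$ costs $\ell_{k+1}$. The conditional means of the forms cancel the sum in the previous term. What remains is a centred form whose matrix has Hilbert--Schmidt norm $O(\eta_a^{k+1}v^{-(k+1)/2})$.

\smallskip
$l=2$. Dropping $\kappa$ costs $v^{-1/2}\ell_k$. Split each of the two forms into its mean and its centred part. The product of the means is a product of two loops of $W'$, and replacing $W'$ by $W$ costs $v^{-1/2}\ell_k$. The product of the centred parts costs $\eta_a^{k+2}$. The two mixed products are centred forms with Hilbert--Schmidt norm $O(\eta_a^kv^{-1-k/2})$.

\smallskip
$l\ge3$. These terms cost $v^{-1/2}$ if $k=3$, and $v^{-1/2}\ell_3+v^{-1}$ if $k=4$.

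\smallskip
By \eqref{small}, the total error in these units is $O_\prec(\eta_a^2)$, $O_\prec(\eta\eta_a^2)$ and $O_\prec(\eta\eta_a^4)$ for $k=2,3,4$ respectively. In each case it is $O_\prec(\Xi_k/v)$. The centred forms add up to a noise of size $\Xi_k$. Writing $\simeq$ for equality up to such a noise and such an error, and listing the pairs of positions for $l=2$, we obtain
\begin{align*}
S_{a+1}&\simeq S_a+S_a^2,& V_{a+1}&\simeq(1+2S_a+K_a)V_a,\\
K_{a+1}&\simeq K_a+K_a^2,& T_{a+1}&\simeq(1+4S_a)T_a+2\re V_a^2 .
\end{align*}

We now apply Lemma \ref{gron} to these relations in turn.
\begin{itemize}
\item For $\chi_a=S_a-1/v_a$, use $1/v_{a+1}\ge1/v_a+1/v_a^2$. The one-sided version applies with $c_a=S_a+1/v_a$ and $\beta=2$.
\item For $\chi_a=K_a-K_a^\circ$, use $K^\circ_{a+1}=K^\circ_a+(K_a^\circ)^2+O(M^{-3})$. The lemma applies with $c_a=K_a+K^\circ_a$ and $\beta=2$.
\item For $\chi_a=V_a$, it applies with $c_a=2S_a+K_a$ and $\beta=5/2$.
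\item For $\chi_a=T_a$, we now know that $V_a^2\prec\Xi_3^2\le\Xi_4/v_a$. The lemma applies with $c_a=4S_a$ and $\beta=4$.
\end{itemize}
This proves \eqref{claim}, and with it Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2} and of the corollaries}\label{S6}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Now let $\delta=M^{-c_0}$, where $c_0>0$ is a sufficiently small constant. Fix $z$ with $|z|\le2/\epsilon$ and consider
\[
\mathcal U(z)=\log|\det(J-z)|^2-NU(z).
\]
We first show that, with high probability,
\begin{equation}\label{Ubound}
\mathcal U(z)\le C\delta M\log N,\qquad\text{and}\qquad \mathcal U(z)\ge-C\delta M\log N\ \text{ if }\ s_{\min}(J-z)\ge N^{-5},
\end{equation}
where $s_{\min}$ is the least singular value.

For $t\ge0$ let $\bw=\Phi^{-1}(X+Y\bi+t\bj)$. Choose the smallest $t$ for which $t=\delta\mu|\bg|$. It exists by continuity and lies in $[c\delta\mu,1]$, because $c\le|\bg|\le\mu^{-1/2}$ for $t\le1$. At smaller values $t'$ we have $s\le1/|\bg|\le\delta\mu/t'$, and always $0\le s-t'\le1$. By Lemma \ref{pot},
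\begin{equation}\label{LU}
0\le N\big(L(\bz)-U(z)\big)\le2N\int_0^t\min(1,\delta\mu/t')\,dt'\le C\delta M\log N .
\end{equation}

Run the quaternionic recursion of Section \ref{step} with this $\bw$. Then $\bz_a=z_a+t_a\bj$, with $t_a=t+(M-a)rs$. Let $s_k$ be the singular values of $J_a-z_a$. The matrix $\diag(J_a,J_a^*)-\bz_a$ has singular values $(s_k^2+t_a^2)^{1/2}$, each twice, and determinant $\prod_k(s_k^2+t_a^2)$. The upper right block of its inverse has trace $\sum_kt_a/(s_k^2+t_a^2)$. By the definition of $\Delta_a$,
\begin{equation}\label{ward}
\frac1N\sum_k\frac{t_a}{s_k^2+t_a^2}\le s-t_a+\frac{|\Delta_a|}{|\bg|}.
\end{equation}
Put $v_a=\delta M+M-a$. We have $rs\le|\bg|/N=t/(\delta M)$. So, as long as $|\Delta_a|\le\delta$,
\[
\|W_a\|\le\frac1{\delta M},\qquad \|W_a\|_2^2+2r\le\frac{2rs}{t_a}+\frac{2|\Delta_a|}{\delta M}\le\frac C{v_a}.
\]
By \eqref{quad} it follows that $\kappa=\Delta_a+O_\prec((\delta M)^{-1/2})$. Likewise $\|x\|^2+\|y\|^2\le C/v_a$ with high probability, and
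\[
\Tr xy^*=\Tr W_aW'+\bg^2/N+O_\prec((\delta M)^{-3/2}).
\]
Hence \eqref{dDelta} gives
\[
|\Delta_{a+1}|\le(1+C/v_a)|\Delta_a|+O_\prec((\delta M)^{-3/2}).
\]
The quaternions $\bw$ and $\bz_0$ are diagonalised by the same unitary matrix, and the eigenvalues of $\bz_0$ are at distance at least $t$ from the real axis. So \eqref{rig} and \eqref{ints} give $\Delta_0\prec1/(\delta M)$. Since $\prod_a(1+C/v_a)\le\delta^{-C}$, induction shows that $\Delta_a\prec\delta^{-C}M^{-1/2}$. For small $c_0$ we thus have $|\Delta_a|+|\kappa|\le M^{-1/4}$ at every step, with high probability.

Write $\mathbf m_a=\bw-\bz_a$. By \eqref{ddet}, each step increases the logarithm of the determinant by
\[
-2\re(\bg\,\mathbf m_a)-\log|\bg|^2+O(M^{-1/4})=N\re(\mathbf m_{a+1}^2-\mathbf m_a^2)-\log|\bg|^2+O(M^{-1/4}).
\]
By \eqref{rig} and \eqref{ints}, its initial value is $N(1-\mu)\log|\bw|^2+N\re\mathbf m_0^2+O_\prec(1)$. Summing over $a$, and using \eqref{ward} at $a=M$, we find for the singular values of $J-z$ that
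\[
\sum_k\log(s_k^2+t^2)=NL(\bz)+O(M^{3/4}),\qquad \sum_k\frac{t^2}{s_k^2+t^2}\le2\delta M .
\]
If $s_k\ge N^{-5}$, then $0\le\log(1+t^2/s_k^2)\le C(\log N)\,t^2/(s_k^2+t^2)$. Together with \eqref{LU}, this proves \eqref{Ubound}.

Since $|\det(J-z)|\le(\|H\|+C)^N$, the first bound in \eqref{Ubound} implies $\E\,\mathcal U_+(z)\le C\delta M\log N$. Cover the support of $f$ by $O(\delta^{-2})$ discs $\mathbb D_k$ of radius $\delta\ell$, with bounded overlap and contained in $\{|z-z_0|\le2\ell\}$. By Fubini's theorem we can choose their centres $\zeta_k$ so that all principal submatrices of $J-\zeta_k$ are almost surely invertible. By Lemma \ref{lsv}, the lower bound in \eqref{Ubound} holds at all centres, except with probability $C\delta^{-2}N^{-1/4}$.

The function $\log|\det(J-z)|$ is subharmonic and $\nabla^2U=4\pi\rho$. So the mean of $\mathcal U$ over $\mathbb D_k$ is at least $\mathcal U(\zeta_k)-CN(\delta\ell)^2\sup\rho$, the supremum being taken over $|z-z_0|\le2\ell$. Write $|\mathcal U|=2\,\mathcal U_+-\mathcal U$ and apply Markov's inequality to $\int\mathcal U_+$. With probability at least $1-\delta^{1/3}$ we get
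\[
\sum_k\int_{\mathbb D_k}|\mathcal U|\le C\ell^2\big(\delta^{1/2}M+\delta^2N\ell^2\sup\rho\big).
\]
The theorem follows, because $\sum_jf(z_j)-N\int f\rho=\frac1{4\pi}\int\mathcal U\,\nabla^2f$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
At $Y_-$ we have $A\asymp B\asymp1$, so $Y_-\asymp\mu$. For $Y<Y_-$, the first bracket in \eqref{factor} is at least $4\sqrt{AB}$. The second is at most $-2\sqrt\gamma\,(\sqrt B-\sqrt{\mu/Y_-})$. Hence $\cR-1\ge c(1-Y/Y_-)$, and Theorem \ref{T1} gives the lower bound.

For a small fixed $\delta>0$, \eqref{factor} shows that the disc of centre $i(1+\delta)Y_-$ and radius $c\delta\mu$ lies in $\cD$. On $\cD$ we have
\[
4\pi\rho+1=\frac A{\gamma-Y}+\frac BY\ge\max\Big\{\frac{(\sqrt A+\sqrt B)^2}\gamma,\ \frac{B^2}\mu\Big\},
\]
so $\rho\asymp1/\mu$ on this disc. By Theorem \ref{T2} the disc contains eigenvalues with probability tending to one.
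\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C2}]
(i) Let $\delta=M^{-1/2+\tau/2}$ with $\tau$ small, and consider the convex function
\[
\Psi(\theta)=\frac{1-\mu}{1-\theta}+\frac\mu\theta+2(1+\delta)\sqrt{\frac{\mu(1-\mu)}{\theta(1-\theta)}},\qquad 0<\theta<1 .
\]
If $\gamma^2>\Psi(\theta)$, then $\cR>1+\delta$ on the line $Y=\gamma\theta$. Near $\theta_c=Y_c/\gamma$ we have
\[
\Psi(\theta)\le\gamma_c^2+C\mu^{1/3}\big(\delta+(\theta/\theta_c-1)^2\big).
\]
So the strip is empty by Theorem \ref{T1}.

That theorem holds for all couplings at once. Hence the number of eigenvalues above the line $Y=\gamma\theta$ does not change as $(\gamma,\theta)$ moves within a bounded part of the region $\gamma^2>\Psi(\theta)$. Starting from $\theta_c$, raise $\gamma$ to $\max(\gamma,7)$, and then move $\theta$ to $1/2$. The second move is allowed by convexity, since $\Psi(1/2)\le5$. As $\|H\|\le3$, the spectrum of $\lambda H+i\gamma\Pi$ stays within distance $3$ of $\{0,i\gamma\}$ for $0\le\lambda\le1$. The count is therefore the same as at $\lambda=0$, namely $M$.

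(ii) For $z=\mu^{1/3}(q+im)$, expansion of \eqref{R} gives $\cR\to\cR_\alpha$, locally uniformly in $m>0$. The bracket in \eqref{rho} is $\mu^{1/3}(m^{-2}+2(m-\alpha)+o(1))$. Apply Theorem \ref{T2} with $\ell\asymp\mu^{1/3}$ and a partition of unity. Where $\cR_\alpha<1$ we have $2\alpha<m+2m^{-1/2}$, so $m^{-2}+2(m-\alpha)>(m^{-1}-m^{1/2})^2\ge0$. Finally, for $\alpha>0$ the local maximum of $\cR_\alpha(0,\cdot)$ equals $(2\alpha/3)^3$, and for $\alpha\le0$ this function is increasing.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

By Lemma \ref{flag} we may replace the $Y_j$ by $\gamma\|\Pi u_j\|^2$, where $(\lambda_j,u_j)$ are the eigenpairs of the Hermitian matrix $H+\gamma\Pi$. By monotonicity, it is enough to prove \eqref{law} along sequences $y=y_N$ for which $\mathcal N(y)$ is a positive constant. Then $y\le C\mu$.

Put $\phi(\lambda)=\mathsf P_M(Ny(\gamma+\gamma^{-1}-\lambda))$, a decreasing function. Since $\mathsf P_M(x)/x^M$ also decreases,
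\begin{equation}\label{phimax}
\phi(-2-N^{-1/2})\le C\phi(-2+1/M)\le CM^{3/2}\mathcal N(y)/N .
\end{equation}
Fix a small $\varepsilon>0$ and let $I_\varepsilon=[-2-N^{-1/2},2-\varepsilon]$. With high probability no $\lambda_j$ lies to the left of $I_\varepsilon$.

\smallskip
\emph{The law of $k$ eigenvectors.} Fix $k$ and take $k$ distinct eigenpairs. Let $\Lambda=\diag(\lambda_1,\dots,\lambda_k)$. Let $F$ be the $M\times k$ matrix formed by the first $M$ coordinates of $u_1,\dots,u_k$, and let $\Omega=F^*F$. Under Haar measure, $F$ has density proportional to $\det(1-\Omega)^{N-M-k}$. The compression of $\Pi$ to the orthogonal complement of the $k$ vectors is unitarily equivalent to $(1-FF^*)\oplus0$. By Weyl's integration formula, the intensity of such $k$-tuples with respect to $d\Lambda\,dF$ is a function of $\Lambda$ times
\begin{equation}\label{palm}
\det(1-\Omega)^{N-M-k}\exp\Big\{N\gamma\Tr\Lambda\Omega-N\gamma^2\Tr\Omega+\frac{N\gamma^2}2\Tr\Omega^2\Big\}\,\frac{\mathcal Q(F)}{\mathcal Q(0)} .
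\end{equation}
Here
\[
\mathcal Q(F)=\E\prod_{j\le k}\det\big(H'+\gamma(1-FF^*)\oplus0-\lambda_j\big)^2,
\]
and $H'$ is a GUE matrix of size $N-k$ with entries of variance $1/N$.

By unitary invariance we may diagonalise $FF^*$, which has at most $k$ nonzero eigenvalues. As a function of any one of them, $\mathcal Q$ is a nonnegative polynomial of degree at most $2k$, averaged over a Gaussian shift of order $N^{-1/2}$. This shift comes from the corresponding diagonal entry of $H'$. All norms on such polynomials are equivalent. Therefore, uniformly in $\Lambda$,
\[
\big|\log(\mathcal Q(F)/\mathcal Q(0))\big|\le C\sqrt N\Tr\Omega,\qquad \mathcal Q(F)/\mathcal Q(0)\le N^C .
\]
On the set $\Tr\Omega\le N^{-3/5}$, expression \eqref{palm} thus equals
\begin{equation}\label{gauss}
(1+o(1))\exp\Big\{-N\gamma\sum_{j\le k}(\gamma+\gamma^{-1}-\lambda_j)\Omega_{jj}\Big\}.
\end{equation}

For $0\le w<1$ we have $\log(1-w)+\gamma(2-\gamma)w+\gamma^2w^2/2\le0$, since the derivative is $-(1-\gamma(1-w))^2/(1-w)$. So if all $\lambda_j\in I_\varepsilon$, then \eqref{palm} is at most $N^Ce^{-cN\Tr\Omega}$, with $c=c(\varepsilon)>0$. The set $\Tr\Omega>N^{-3/5}$ then has relative weight at most $N^CC^Me^{-cN^{2/5}/2}=o(1)$. Under \eqref{gauss} the $\Omega_{jj}$ are independent Gamma variables. We conclude that, uniformly for $\lambda_j\in I_\varepsilon$,
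\begin{equation}\label{prod}
\Pr\{\gamma\Omega_{jj}\le y\text{ for all }j\le k\mid\Lambda\}=(1+o(1))\prod_{j\le k}\phi(\lambda_j).
\end{equation}

\smallskip
\emph{Poisson approximation.} By interlacing and rigidity, the counting function of the $\lambda_j$ differs from the semicircular one by $O_\prec(M)$. By \eqref{phimax},
\[
\sum_{\lambda_j\in I_\varepsilon}\phi(\lambda_j)=N\int_{-2}^{2-\varepsilon}\phi\,\nu+O_\prec(M^{5/2}/N),
\]
and $\max_{I_\varepsilon}\phi\to0$. Together with \eqref{prod}, this shows that the number of $j$ with $\lambda_j\in I_\varepsilon$ and $Y_j\le y$ has asymptotically Poisson factorial moments, with mean $N\int_{-2}^{2-\varepsilon}\phi\nu$. Since $N\phi(0)\le2\mathcal N(y)$, this mean is $\mathcal N(y)+O(\varepsilon^{3/2})$.

For $\lambda_1>2-\varepsilon$, condition further on $\Omega_{11}\le N^{-3/5}$, which can only increase the probability that $\gamma\Omega_{11}\le y$. The conditioned law given by \eqref{gauss} is stochastically increasing in $\lambda_1$. So this probability is at most $(1+o(1))\phi(0)$. The expected number of such eigenvalues is $O(\varepsilon^{3/2}N)$, so they contribute $O(\varepsilon^{3/2})$. Letting $\varepsilon\to0$ proves \eqref{law}.

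\smallskip
\emph{The three regimes.} Part (i) follows from $\mathsf P_M(x)\sim x^M/M!$ as $x\to0$. For (ii), the monotonicity used in \eqref{phimax} gives
\[
cNM^{-3/2}\mathsf P_M(Mx)\le\mathcal N(xY_0)\le N\mathsf P_M(Mx).
\]
For fixed $x\le1$, $\mathsf P_M(Mx)$ lies between $cM^{-1/2}$ and $1$ times $e^{-M(x-1-\log x)}$, and (ii) follows.

For (iii), let $y=Y_0(1-t/\sqrt M)$ with $t\asymp\sqrt{\log N}$, and let $b_0=\gamma/(1+\gamma)^2$. At $\lambda=-2+x$ the argument of $\mathsf P_M$ is $(M-t\sqrt M)(1-b_0x)$. For $1\ll t\ll M^{1/6}$ we have $\mathsf P_M(M-t\sqrt M)\sim e^{-t^2/2}/(t\sqrt{2\pi})$. The log-concavity of $\mathsf P_M$ provides domination in $x$, and so
\[
\mathcal N(y)\sim\frac{Ne^{-t^2/2}}{t\sqrt{2\pi}}\int_0^\infty\frac{\sqrt x}\pi e^{-b_0t\sqrt Mx}dx=\frac{Nt^{-5/2}e^{-t^2/2}}{2\sqrt2\,\pi b_0^{3/2}M^{3/4}} .
\]
At $t=t_N+s/t_N$ this tends to $e^{-s}$. \qed

\appendix

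\section{The least singular value}

The argument below adapts the methods of Rudelson and Vershynin \cite{RV} and Vershynin \cite{V} to a complex diagonal shift.

\begin{lemma}\label{lsv}
Let $T=H+T_0$, where $T_0$ is deterministic and diagonal with $\|T_0\|\le C$. Suppose that all principal submatrices of $T$ are almost surely invertible. Then $\Pr\{s_{\min}(T)\le N^{-5}\}\le CN^{-1/4}$.
\end{lemma}

\begin{proof}
We use the Kolmogorov--Rogozin inequality \cite{Es} in the following form. Suppose that in a sum of independent complex variables, $n$ terms have standard deviation at least $\varsigma$ and bounded kurtosis. Then the sum falls in any given disc of radius $c\varsigma$ with probability at most $Cn^{-1/2}$. We discard the event $\|H\|>3$.

Call a vector $x$ \emph{spread} if at least $c_1N$ of its coordinates have modulus at least $c_1\|x\|/\sqrt N$. We claim that for each fixed $y$, outside an event of probability $e^{-cN}$, every unit vector $x$ with $\dist(Tx,\mathbb Cy)\le c_1$ is spread.

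Indeed, a unit vector that is not spread lies within $c_1$ of a vector $x'$ with fewer than $c_1N$ nonzero coordinates. For fixed $x'$ and $y'$, the coordinates of $Tx'-y'$ off the support of $x'$ are independent. By the Paley--Zygmund inequality, each exceeds $c/\sqrt N$ in modulus with probability at least $c$. So $\|Tx'-y'\|\ge c_2$ except with probability $e^{-c_2N}$, where $c_2$ does not depend on $c_1$. A $c_1$-net of the relevant pairs $(x',y')$, with $y'\in\mathbb Cy$, has at most $\exp(CNc_1\log(1/c_1))$ elements. Taking $c_1$ small proves the claim. It also applies to principal submatrices of size $N-1$ and to their adjoints.

If $s_{\min}(T)\le N^{-5}$ and a minimising vector is spread, then at least $c_1N$ columns of $T$ lie within $N^{-4}$ of the span of the others. By Markov's inequality it suffices to bound the probability of this for one column $k$. Let $G$ be the inverse of the submatrix without row and column $k$, and let $b$ be the $k$th column without its diagonal entry. The distance in question is $|T_{kk}-b^*Gb|/(1+\|G^*b\|^2)^{1/2}$. So we must bound the conditional probability $\pi_0$, given $G$ and $T_{kk}$, that
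\[
|T_{kk}-b^*Gb|\le CN^{-4}\|G\| .
\]

Let $b'$ be an independent copy of $b$. By the claim, we may assume that all rows of $G$ are spread. By the claim and a union bound, we may also assume that $G(b-b')_{\mathcal I}$ is spread for all index sets $\mathcal I$ of size $\lfloor c_3N\rfloor$, except with conditional probability $e^{-cN}$. Here $c_3<c_1/2$ is small. Take a row of $G$ of maximal norm, and let $\mathcal I$ consist of positions where its entries are at least $c\|G\|/N$ in modulus. Put $d=(b-b')_{\mathcal I}$. By Kolmogorov--Rogozin, $\|Gd\|\ge c\|G\|N^{-3/2}$ except with probability $CN^{-1/2}$. Then $Gd$ has at least $c_1N/2$ coordinates outside $\mathcal I$ of modulus at least $c\|G\|N^{-2}$.

By the Cauchy--Schwarz inequality, $\pi_0^2$ is at most the probability that the displayed inequality holds both for $b$ and for $b$ with $b_{\mathcal I}$ replaced by $b'_{\mathcal I}$. Subtracting, we find that
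\[
b_{\mathcal I^c}^*Gd+d^*Gb_{\mathcal I^c}
\]
then lies in a disc of radius $CN^{-4}\|G\|$ whose centre does not depend on $b_{\mathcal I^c}$. Given $d$, this is a sum of independent terms, and the $j$th has variance at least $|(Gd)_j|^2/N$. In the real case this is because $G$ is symmetric, and in the complex case because $\E b_j^2=0$. A second use of Kolmogorov--Rogozin gives $\pi_0^2\le CN^{-1/2}$.
\end{proof}

\section{A Gaussian identity}

The following auxiliary fact is a finite-$N$ counterpart of the relation between $x_0+i\sigma_t$ and $x_0+\sigma_t$ found by Hall and Ho \cite{HH}.

\begin{lemma}\label{flag}
Let $H$ be a GUE matrix and $\Gamma$ a Hermitian matrix. The unordered imaginary parts of the eigenvalues of $H+i\Gamma$ have the same law as the unordered numbers $u_j^*\Gamma u_j$, where the $u_j$ are the normalised eigenvectors of $H+\Gamma$.
\end{lemma}

\begin{proof}
Let $\theta\in\{1,i\}$. Almost surely $H+\theta\Gamma$ has simple spectrum. So, up to phases, there are exactly $N!$ unitary matrices $U$ for which $Z=U^*(H+\theta\Gamma)U$ is upper triangular. Choose one uniformly. Let $x$ and $y$ be the diagonals of $U^*HU$ and $U^*\Gamma U$. The eigenvalues are $x_j+\theta y_j$, and for both values of $\theta$ the numbers in the lemma are the $y_j$. It suffices to show that the law of $U$ does not depend on $\theta$.

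The pair $(U,x)$ determines $H$, because below the diagonal $U^*HU=-\theta U^*\Gamma U$. Below the diagonal we also have $U^*dH\,U=[U^*dU,Z]$. Hence the Jacobian of $(U,x)\mapsto H$ is a constant times $|\mathcal V(x+\theta y)|^2$, where $\mathcal V$ is the Vandermonde determinant. The density of $U$ is therefore proportional to
\[
\exp\Big\{-N\sum_{j>k}|(U^*\Gamma U)_{jk}|^2\Big\}\ \E_x|\mathcal V(x+\theta y)|^2,
\]
where the $x_j$ are independent centred Gaussians of variance $1/N$. All derivatives of $\mathcal V$ are harmonic and homogeneous. The Hermite expansion, taken over multi-indices $\beta$, then gives
\[
\E_x|\mathcal V(x+\theta y)|^2=\sum_\beta\frac{|\E_x\partial^\beta\mathcal V(x+\theta y)|^2}{N^{|\beta|}\beta!}=\sum_\beta\frac{|\partial^\beta\mathcal V(y)|^2}{N^{|\beta|}\beta!},
\]
which does not depend on $\theta$.
\end{proof}

\end{document}
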